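\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem,xcolor,hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\AF}{\mathrm{AF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}_{\nu}}

\title[The generalized Alexandrov--Fenchel inequality]
{The optimal constant in the generalized Alexandrov--Fenchel inequality for
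mixed discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far the mixed discriminant of positive semidefinite
$n\times n$ matrices can be from a log-concave function of the multiplicities
of its arguments. For $n\ge4$, we show that log-concavity holds up to the
factor $2^{n/2-1}$, and that this factor is optimal for every even $n$. This
finds the growth rate asked for by Gurvits in 2006: it is $\sqrt2$, where $e$
had been conjectured. The proof bounds the mixed discriminant from both sides
in terms of the gauge of the set
$\{0\preceq A\preceq I:\det(I-A)\ge3-2\sqrt2\}$.
\end{abstract}

\maketitle

\section{Introduction}

The \defn{mixed discriminant} of Hermitian $n\times n$ matrices
$A_1,\dots,A_n$ is
\[
 D(A_1,\dots,A_n)
 =\partial_{z_1}\cdots\partial_{z_n}\det(z_1A_1+\cdots+z_nA_n).
\]
For diagonal matrices, it is the permanent of the array formed by their
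diagonals. Let $\Delta(n,k)$ be the set of vectors
$\alpha\in\mathbb Z_{\ge0}^k$ with coordinate sum $n$. For a tuple
$\mathbf A=(A_1,\dots,A_k)$ of positive semidefinite $n\times n$ matrices and
$\alpha\in\Delta(n,k)$, let $D_\alpha(\mathbf A)$ be the mixed discriminant in
which $A_i$ appears $\alpha_i$ times.

Alexandrov's inequality \cite{Ale38} says that
$\alpha\mapsto\log D_\alpha(\mathbf A)$ is concave along every line parallel
to an edge of the simplex $\Delta(n,k)$. Gromov asked, for mixed volumes,
whether concavity holds on the whole simplex \cite{Gro90}. It does not, already
for permanents \cite{Gur06,Bur12}. However, Gurvits and Samorodnitsky
\cite{GS02} proved that it holds up to a constant. Their \defn{generalized
Alexandrov--Fenchel inequality} states that
\begin{equation}\label{eq:GAF}
 \prod_{j=1}^{r}D_{\alpha^j}(\mathbf A)^{\gamma_j}
 \ \le\ K\cdot D_\alpha(\mathbf A)
\end{equation}
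with $K=n^n/n!$, whenever $\alpha,\alpha^1,\dots,\alpha^r\in\Delta(n,k)$ satisfy
\begin{equation}\label{eq:convex}
 \alpha=\gamma_1\alpha^1+\cdots+\gamma_r\alpha^r,
 \qquad \gamma_j>0,\qquad \gamma_1+\cdots+\gamma_r=1.
\end{equation}

Let $\AF(n)$ be the logarithm of the least constant $K$ for which
\eqref{eq:GAF} always holds in dimension $n$. In the paper proving the van der
Waerden conjecture for mixed discriminants \cite{Gur06}, Gurvits posed the
problem of finding the growth of $\AF(n)$. He gave an example with permanents
which, together with the bound above, yields
\[
 \frac n2\log2-O(1)\ \le\ \AF(n)\ \le\ \log\frac{n^n}{n!}=n-O(\log n),
\]
and he conjectured that $\AF(n)/n\to1$.

Our main theorem solves this problem. In even dimensions it gives the exact
value of $\AF(n)$, and shows that Gurvits's example is extremal.

\begin{maintheorem}[The optimal constant]\label{thm:A}
For every $n\ge4$, inequality \eqref{eq:GAF} holds with $K=2^{n/2-1}$. If $n$
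is even, then
\[
 \AF(n)=\Bigl(\frac n2-1\Bigr)\log2.
\]
If $n$ is odd, then $\frac{n-3}2\log2\le\AF(n)\le\frac{n-2}2\log2$. In
particular,
\[
 \lim_{n\to\infty}\frac{\AF(n)}n=\frac{\log 2}2.
\]
\end{maintheorem}

For example, all positive semidefinite matrices of size $2m\ge4$ satisfy
\begin{multline*}
 D(A_1,A_1,\dots,A_m,A_m)\cdot D(B_1,B_1,\dots,B_m,B_m)\\
 \le\ 4^{m-1}\,D(A_1,\dots,A_m,B_1,\dots,B_m)^2,
\end{multline*}
and $4^{m-1}$ cannot be lowered. For $m=2$, the constant $4$ replaces the
constant $1024/9$ given by \cite{GS02}.

We deduce Theorem~\ref{thm:A} from two bounds for a single mixed discriminant.
Throughout the paper,
\[
 \theta=2-\sqrt2,\qquad c=(1-\theta)^2=3-2\sqrt2,
 \qquad\text{so that}\qquad 1-c=\sqrt2\,\theta.
\]
The \defn{determinantal gauge} of a nonzero positive semidefinite matrix $A$ is
the unique number $\nu(A)$ larger than all eigenvalues of $A$ such that
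\[
 \det\Bigl(I-\frac{A}{\nu(A)}\Bigr)=c.
\]
We put $\nu(0)=0$.

\begin{maintheorem}[Upper bound]\label{thm:B}
For every $n\ge1$ and all positive semidefinite $n\times n$ matrices
$A_1,\dots,A_n$,
\[
 D(A_1,\dots,A_n)\ \le\ (\sqrt2\,\theta)^n\prod_{i=1}^n\nu(A_i).
\]
\end{maintheorem}

An orthogonal projection of rank one contributes the factor $1$ to the
right-hand side, and one of rank two contributes $\sqrt2$. The value of $c$ is
chosen so that the bound is attained in both cases.

The mixed discriminant is invariant under simultaneous congruence by a matrix
of determinant one, while the gauge is not. Define the \defn{$\nu$-capacity} by
\[
 \capa(A_1,\dots,A_n)
 =\inf_{Y\in\mathrm{SL}_n(\mathbb C)}\ \prod_{i=1}^n\nu(YA_iY^*).
\]

\begin{maintheorem}[Lower bound]\label{thm:C}
For every $n\ge4$ and all positive semidefinite $n\times n$ matrices
$A_1,\dots,A_n$,
\[
 D(A_1,\dots,A_n)\ \ge\ 2\,\theta^n\capa(A_1,\dots,A_n).
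\]
\end{maintheorem}

The logarithm of the $\nu$-capacity is an infimum of linear functions of the
multiplicities, and hence is concave. The constant in Theorem~\ref{thm:A} is
the quotient of the constants in Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection*{Related work}

Comparing $D_\alpha$ with a log-concave capacity is the method of \cite{GS02},
where the capacity is $\inf\det(\sum_iz_iA_i)/\prod_iz_i$. With that capacity
the factor $n^n/n!$ in the comparison cannot be improved.

For permanents, the closest results concern the Bethe approximation. Gurvits
\cite{Gur11} derived from Schrijver's inequality \cite{Sch98} that it is a
lower bound, and Anari and Rezaei \cite{AR19} proved that it is accurate within
the factor $2^{n/2}$. Combined with Vontobel's concavity theorem \cite{Von13},
these results imply \eqref{eq:GAF} with $K=2^{n/2}$ for diagonal matrices. We
do not use them. Remark~\ref{rem:noncommuting} explains why an upper bound for
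permanents does not automatically extend to mixed discriminants.

The gauge $\nu$ is an Orlicz norm of the spectrum. Upper bounds for permanents
by Orlicz norms of the rows are due to Gurvits and Samorodnitsky \cite{GS14}.
Proposition~\ref{prop:bethe} follows the stable-polynomial argument of Anari
and Oveis Gharan \cite{AO17}, see also Straszak and Vishnoi \cite{SV17}. As in
Gurvits's proof of the van der Waerden bound \cite{Gur08}, its last step loses
nothing, and this is where we recover the factor $2$ in Theorem~\ref{thm:C}.

\section{The determinantal gauge}

All matrices below are complex, and $A\preceq A'$ means that $A'-A$ is positive
semidefinite. We write
\[
 C=1/c=(1+\sqrt2)^2,\qquad L=\log C,
\]
and we use the estimates $C<5.83$ and $1.76<L<1.77$.

\subsection{Mixed discriminants}

The mixed discriminant is symmetric and multilinear. For matrices of rank one,
$D(v_1v_1^*,\dots,v_nv_n^*)=|\det(v_1,\dots,v_n)|^2$. Hence $D$ is nonnegative
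and monotone on positive semidefinite matrices. Since
$D(I,\dots,I,A)=(n-1)!\tr A$, it is positive when $n-1$ arguments are positive
definite and the remaining one is nonzero and positive semidefinite.

For a unit vector $v$, let $A|v^\perp$ denote the \defn{compression} of $A$ to
the hyperplane $v^\perp$, that is, the restriction of its Hermitian form. The
following identities are immediate from the definition of $D$:
\begin{align}
 D(YA_1Y^*,\dots,YA_nY^*)&=|\det Y|^2\,D(A_1,\dots,A_n),
 \label{eq:congruence}\\
 D(vv^*,A_2,\dots,A_n)&=D(A_2|v^\perp,\dots,A_n|v^\perp).
 \label{eq:rankone}
\end{align}

\subsection{Normalized matrices}

The gauge $\nu$ is continuous, positively homogeneous, and nondecreasing in
each eigenvalue. In particular, it is monotone with respect to $\preceq$. For
positive semidefinite $A$, we have $\nu(A)\le1$ if and only if $A\preceq I$ and
$\det(I-A)\ge c$.

\begin{definition}[{\rm \defn{Normalized matrices and their densities}}]
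\label{def:normalized}
A positive semidefinite matrix $A$ is \defn{normalized} if $\nu(A)=1$. Let
$1>t_1\ge\cdots\ge t_n\ge0$ be its eigenvalues, and put
\[
 w_j=\frac{t_j}{1-t_j},\qquad Z=\sum_jw_j,\qquad x_j=\frac{w_j}{Z}.
\]
The normalization says that
\begin{equation}\label{eq:product}
 \prod_j(1+w_j)=C.
\end{equation}
The \defn{density} of $A$ is the matrix $X(A)=A(I-A)^{-1}/Z$. It has the same
eigenvectors as $A$, with eigenvalues $x_1,\dots,x_n$.
\end{definition}

\begin{lemma}\label{lem:derivative}
If $A$ is normalized and $Y_\varepsilon=I+\varepsilon H$ for an arbitrary
matrix $H$, then
\[
 \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
 \nu(Y_\varepsilon AY_\varepsilon^*)=2\operatorname{Re}\tr\bigl(X(A)H\bigr).
\]
\end{lemma}

\begin{proof}
The derivative of $\log\det(I-A/s)$ in $s$ at $s=1$ is $Z>0$, so the implicit
function theorem applies to the equation defining $\nu$. Differentiating that
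equation shows that the derivative $\dot\nu$ in the statement satisfies
\[
 Z\dot\nu=\tr\bigl((I-A)^{-1}(HA+AH^*)\bigr).\qedhere
\]
\end{proof}

\section{The upper bound}

We prove Theorem~\ref{thm:B} by induction on the dimension, using
\eqref{eq:rankone}. The main step is to estimate how much the gauge decreases
under compression. We begin with the scalar inequalities that this requires.

\subsection{Estimates for the spectrum}

\begin{notation}\label{not:BR}
For a normalized matrix, put
\[
 w=w_1,\qquad R=Z-w,\qquad P=\frac{C}{1+w}=\prod_{j\ge2}(1+w_j),
 \qquad B=(1-c)(1+w).
\]
Then $w>0$ and $B-w=1-1/P\ge0$. In particular, $Z>B$ implies $R>0$.
\end{notation}

\begin{lemma}\label{lem:Z}
For every integer $\ell\ge0$,
\begin{equation}\label{eq:Z}
 Z\le\ell w-1+\frac{C}{(1+w)^\ell}.
\end{equation}
If $w\le1$, then $Z\le2+w/2$.
\end{lemma}

\begin{proof}
Put $p_\ell=(1+w)^\ell(1+Z-\ell w)$ and $\ell_0=\lfloor Z/w\rfloor$. The
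function $\log(1+s)$ is concave. Among vectors with entries in $[0,w]$ and sum
$Z$, the product in \eqref{eq:product} is therefore smallest when at most one
entry differs from $0$ and $w$. Thus $C\ge p_{\ell_0}$. Since
\[
 p_{\ell+1}-p_\ell=w(1+w)^\ell\bigl(Z-(\ell+1)w\bigr),
\]
the number $p_{\ell_0}$ is the largest of the $p_\ell$. This proves
\eqref{eq:Z}.

If $w\le1/2$, then $\log(1+w_j)\ge w_j/(1+w/2)$ for every $j$, so
$Z\le L(1+w/2)\le2+w/2$. On $[1/2,4/5]$ use \eqref{eq:Z} with $\ell=3$, and on
$[4/5,1]$ use it with $\ell=2$. The right-hand side of \eqref{eq:Z} is convex
in $w$, so it suffices to compare it with $2+w/2$ at the endpoints. The four
comparisons reduce to
\[
 C\le5.90625,\qquad C\le5.832,\qquad C\le5.832,\qquad C\le6.\qedhere
\]
\end{proof}

The \defn{logarithmic mean} of positive numbers $a,b$ is
\[
 \Lambda(a,b)=\int_0^1a^sb^{1-s}\,ds,
\]
which equals $(a-b)/\log(a/b)$ when $a\ne b$. It is increasing in each
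argument, and $\Lambda(a,b)\le(a+b)/2$.

\begin{lemma}\label{lem:mean}
Suppose that $Z>B$. For a probability vector $(u_1,\dots,u_n)$, put
\[
 a=\sum_ju_j\bigl(Z+w_j(Z-w_j)\bigr),\qquad
 b=\sum_ju_j(1+w_j)(Z-w_j).
\]
Then $b>0$, $a-b=\sum_ju_jw_j$, and
\begin{equation}\label{eq:mean}
 \Lambda(a,b)\le\frac{R}{\log(Z/B)}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $Z-w_j\ge R>0$, and the second follows by
expansion. We prove \eqref{eq:mean} separately for small and large $w$.

\smallskip
\noindent\emph{Step 1: the range $w\le1$.}
Put $Z_0=2+w/2$, so that $Z\le Z_0$ by Lemma~\ref{lem:Z}. The function
$s(Z_0-s-1/2)$ increases for $s\le3/4+w/4$, and hence on $[0,w]$. Therefore
\[
 \Lambda(a,b)\le\frac{a+b}2\le Z_0+w\Bigl(Z_0-w-\frac12\Bigr)
 =2+2w-\frac{w^2}2=:M.
\]
It suffices to prove that $\log(Z/B)-(Z-w)/M\le0$. For fixed $w$, this
expression is nondecreasing in $Z$ on $(0,Z_0]$, because $Z_0\le M$. At
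$Z=Z_0$ the required inequality is
\begin{equation}\label{eq:smallw}
 \log\Bigl(\frac{1+\sqrt2}{4}\cdot\frac{4+w}{1+w}\Bigr)
 \le\frac{4-w}{4+4w-w^2}.
\end{equation}
By the tangent bound $\log s\le\log(5/3)-1+3s/5$, the left-hand side is at most
\[
 -0.127+\frac{1.087}{1+w}\ \le\ -\frac18+\frac{12}{11(1+w)}
 =\frac{85-11w}{88(1+w)}.
\]
Now \eqref{eq:smallw} follows from
\begin{align*}
 88(1+w)(4-w)-(85-11w)(4+4w-w^2)&=12-32w+41w^2-11w^3\\
 &\ge12-32w+30w^2>0.
\end{align*}

\smallskip
\noindent\emph{Step 2: a reduction for $w\ge1$.}
Put $W=1+w$ and
\[
 b_0=\frac{RB}{Z-B}=\frac{RB}{R-(1-1/P)}.
\]
The right-hand side of \eqref{eq:mean} equals $\Lambda(b_0+R,b_0)$. It is
therefore enough to show that $a-R\le b_0$ and $b\le b_0$.

For $j\ge2$ we have $wR-w_j(Z-w_j)=(w-w_j)(R-w_j)\ge0$, and for $j=1$ this
difference is zero. Hence $a-R\le w(1+R)$. The term of $b$ with $j=1$ is $WR$.
For $j\ge2$,
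\begin{align*}
 (1+w_j)(Z-w_j)&=(w-1)(1+w_j)+(1+w_j)(1+R-w_j)\\
 &\le(w-1)\min\{W,P\}+P.
\end{align*}
It remains to show that each of the three numbers
\begin{equation}\label{eq:three}
 w(1+R),\qquad WR,\qquad(w-1)\min\{W,P\}+P
\end{equation}
is at most $b_0$. Note that $B$ and $P$ depend only on $w$, and that $b_0$ is
nonincreasing in $R$ for fixed $w$.

\smallskip
\noindent\emph{Step 3: the range $1\le w\le\sqrt2$.}
Here $W\le P$. By \eqref{eq:Z} with $\ell=2$, we have $R\le R^*$, where
$R^*=w-1+P/W\ge w$. Each number in \eqref{eq:three} is at most $WR^*$, whereas
$b_0\ge R^*B/(w+R^*-B)$. Since $B=(1-c)W$, it suffices to prove that
$w+R^*-B\le1-c$, that is,
\[
 2w-1+\frac{C}{(1+w)^2}\le(1-c)(2+w).
\]
The left-hand side is convex and the right-hand side is affine. At $w=1$ they
are less than $2.46$ and greater than $2.48$, respectively. At $w=\sqrt2$ both
equal $2\sqrt2$.

\smallskip
\noindent\emph{Step 4: the range $w\ge\sqrt2$.}
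Here $1<P\le1+\sqrt2\le W$. By \eqref{eq:Z} with $\ell=1$, we have $R\le P-1$.
Each number in \eqref{eq:three} is at most $wP$, whereas $b_0\ge BP/(P-1)$.
Since $w/W=1-cP$, it suffices to prove that
\[
 (1-cP)(P-1)\le1-c.
\]
The left-hand side increases for $P\le(C+1)/2=2+\sqrt2$. At $P=1+\sqrt2$ it
equals $\sqrt2\,\theta=1-c$. This completes the proof.
\end{proof}

\subsection{Compression to a hyperplane}

\begin{definition}[{\rm \defn{The rate}}]
The \defn{rate} of a normalized matrix $A$ is
\[
 \kappa(A)=
 \begin{cases}
  \dfrac ZR\log\dfrac ZB,&Z>B,\\[6pt]
  0,&Z\le B.
 \end{cases}
\]
In both cases,
\begin{equation}\label{eq:rate}
 \exp\bigl(-\kappa(A)\,R/Z\bigr)\le B/Z.
\end{equation}
\end{definition}

\begin{proposition}[Compression inequality]\label{prop:compression}
Let $n\ge2$. For every normalized matrix $A$ and every unit vector $v$,
\[
 \nu(A|v^\perp)\le\exp\bigl(-\kappa(A)\,v^*X(A)v\bigr).
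\]
\end{proposition}

\begin{proof}
Put $A'=A|v^\perp$. Its eigenvalues $t'_j$ lie in $[0,1)$, and we set
$w'_j=t'_j/(1-t'_j)$. Let $u_1,\dots,u_n$ be the squared moduli of the
coordinates of $v$ in an orthonormal eigenbasis of $A$, and put
\[
 \mu=\sum_ju_jw_j=Z\cdot v^*X(A)v.
\]
The cofactor formula gives
$\det(I-sA')=\sum_ju_j\prod_{\ell\ne j}(1-st_\ell)$. Substitute $s=1+\sigma$
and use $1-(1+\sigma)t_\ell=(1-t_\ell)(1-\sigma w_\ell)$ on both sides. We
obtain the polynomial identity
\begin{equation}\label{eq:cofactor}
 \det(I-A')\prod_j(1-\sigma w'_j)
 =c\sum_ju_j(1+w_j)\prod_{\ell\ne j}(1-\sigma w_\ell).
\end{equation}
Its constant term gives $\det(I-A')=c(1+\mu)\ge c$. Hence $\nu(A')\le1$, which
proves the assertion if $Z\le B$ or $\mu=0$.

Assume that $Z>B$ and $\mu>0$, and let $a,b$ be as in Lemma~\ref{lem:mean}, so
that $a=b+\mu$. The linear term of \eqref{eq:cofactor} gives
$(1+\mu)\sum_jw'_j=b$. For $\sigma=\mu/b$, it follows that
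\[
 \sum_j\sigma w'_j=\frac{\mu}{1+\mu}<1.
\]
Thus $I-(1+\sigma)A'$ is positive definite, and
\[
 \det\bigl(I-(1+\sigma)A'\bigr)
 \ge c(1+\mu)\Bigl(1-\sum_j\sigma w'_j\Bigr)=c.
\]
Therefore $\nu(A')\le1/(1+\sigma)=b/a$. Finally, Lemma~\ref{lem:mean} gives
\[
 \log\frac ab=\frac{\mu}{\Lambda(a,b)}\ge\frac\mu R\log\frac ZB
 =\kappa(A)\,v^*X(A)v.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Recall that $\sqrt2\,\theta=1-c$. For $n=1$ the asserted inequality is an
equality. Let $n\ge2$, and assume the theorem in dimension $n-1$. By
compactness, $D$ attains a maximum $M>0$ on $n$-tuples of normalized matrices,
say at $(A_1,\dots,A_n)$. By homogeneity, this tuple maximizes
$D/\prod_i\nu(A_i)$ among all tuples of nonzero positive semidefinite matrices.
We must show that $M\le(1-c)^n$.

\smallskip
\noindent\emph{Step 1: the densities sum to the identity.}
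Let $Q_i$ be the Hermitian matrix such that
\[
 M\tr(Q_iS)=D(A_1,\dots,A_{i-1},S,A_{i+1},\dots,A_n)
\]
for every Hermitian $S$. Replace $A_i$ by $Y_\varepsilon A_iY_\varepsilon^*$,
where $Y_\varepsilon=I+\varepsilon H$. The derivative of $\log D$ at
$\varepsilon=0$ is $2\operatorname{Re}\tr(A_iQ_iH)$. Since $H$ is arbitrary,
maximality and Lemma~\ref{lem:derivative} give $A_iQ_i=X(A_i)$. Making the same
replacement in all arguments and differentiating \eqref{eq:congruence} gives
$\sum_iA_iQ_i=I$. Hence
\begin{equation}\label{eq:stationary}
 A_iQ_i=X(A_i),\qquad \sum_{i=1}^nX(A_i)=I.
\end{equation}

\smallskip
\noindent\emph{Step 2: the choice of a hyperplane.}
Relabel the matrices so that $A_1$ has the smallest rate. Let $w,Z,R,B$ be the
numbers attached to $A_1$, and let $v$ be a unit eigenvector of $A_1$ for its
largest eigenvalue $w/(1+w)$. Then $v^*X(A_1)v=w/Z$, and \eqref{eq:stationary}
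yields
\[
 v^*Q_1v=\frac{1+w}Z,\qquad \sum_{i\ge2}v^*X(A_i)v=\frac RZ.
\]
Apply \eqref{eq:rankone}, the induction hypothesis, and
Proposition~\ref{prop:compression}. Since $\kappa(A_i)\ge\kappa(A_1)$ for
every $i$, we obtain
\begin{align*}
 M\,\frac{1+w}Z&=D(vv^*,A_2,\dots,A_n)
 \le(1-c)^{n-1}\prod_{i\ge2}\nu(A_i|v^\perp)\\
 &\le(1-c)^{n-1}\exp\bigl(-\kappa(A_1)R/Z\bigr)
 \le(1-c)^{n-1}\frac BZ.
\end{align*}
The last inequality is \eqref{eq:rate}. Since $B=(1-c)(1+w)$, we conclude that
$M\le(1-c)^n$.
\end{proof}

\begin{remark}\label{rem:noncommuting}
Among tuples with prescribed spectra, the mixed discriminant need not be
maximized by commuting matrices. For three commuting projections of rank two in
$\mathbb C^3$, it is at most $2$. For the projections $I-v_iv_i^*$, where
$v_1,v_2,v_3$ are real unit vectors with sum zero, it equals $9/4$.
\end{remark}

\section{The lower bound}

In this section $n\ge2$. We first bound the mixed discriminant of a tuple whose
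densities sum to the identity. The bound is a product with one factor for each
matrix, and we then estimate these factors separately.

\begin{definition}[{\rm \defn{The factors $F$ and $\beta$}}]
Let $A$ be normalized and positive definite, so that $0<x_j<1$ for every $j$.
Put
\[
 F(A)=\prod_j(1-x_j)^{1-x_j},\qquad
 \beta(A)=\frac{F(A)}{\theta}\prod_j\Bigl(\frac{t_j}{x_j}\Bigr)^{x_j}.
\]
\end{definition}

\subsection{Stable polynomials}

A real polynomial is \defn{stable} if it is identically zero or does not vanish
when all its variables have positive imaginary part. We use three standard
facts, see \cite{Wag11} and \cite[Theorem~5.6]{Bra07}.
\begin{enumerate}
\item If $S_1,\dots,S_r$ are positive semidefinite, then $\det(\sum_jz_jS_j)$
is stable.
\item Stability is preserved by differentiation in a direction with nonnegative
coordinates, and by assigning real values to some of the variables.
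\item A multiaffine stable polynomial $q$ satisfies
$\partial_jq\cdot\partial_\ell q\ge q\cdot\partial_j\partial_\ell q$ at every
real point.
\end{enumerate}

\begin{lemma}\label{lem:onestep}
Let $q(z_1,\dots,z_n)$ be multiaffine and stable, with nonnegative coefficients
and with $\partial_jq(0)>0$ for every $j$. Let $x\in(0,1)^n$ be a probability
vector, let $t\in\mathbb R_{>0}^n$, and suppose that
$q(z)\ge\rho\prod_jz_j^{x_j}$ on $\mathbb R_{>0}^n$.
\begin{enumerate}
\item If $q(0)>0$, then
$\sum_jt_j\partial_jq(0)\ge\rho\prod_jt_j^{x_j}(1-x_j)^{1-x_j}$.
\item If $q$ is a linear form, then
$\sum_jt_j\partial_jq(0)\ge\rho\prod_jt_j^{x_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{For (i).} Put $r_j=\partial_jq(0)/q(0)$. By the third fact above,
$\partial_jq/q$ is nonincreasing in every variable on $\mathbb R_{\ge0}^n$.
Raising the variables from zero one at a time, we obtain
$q(z)\le q(0)\prod_j(1+r_jz_j)$. The choice $z_j=x_j/(r_j(1-x_j))$ gives
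\[
 \rho\prod_j(1-x_j)^{1-x_j}\le q(0)\prod_j(r_j/x_j)^{x_j}.
\]
Multiply by $\prod_jt_j^{x_j}$ and use the weighted arithmetic--geometric mean
inequality $\prod_j(t_jr_j/x_j)^{x_j}\le\sum_jt_jr_j$.

\emph{For (ii).} Write $q=\sum_jr_jz_j$. The choice $z_j=x_j/r_j$ gives
$\rho\le\prod_j(r_j/x_j)^{x_j}$, and we conclude in the same way.
\end{proof}

\begin{proposition}\label{prop:bethe}
If $A_1,\dots,A_n$ are normalized and positive definite, and
$\sum_iX(A_i)=I$, then
\[
 D(A_1,\dots,A_n)\ge\frac{\theta^n}{F(A_n)}\prod_{i=1}^n\beta(A_i).
\]
\end{proposition}

\begin{proof}
Choose orthonormal eigenbases and write
\[
 A_i=\sum_jt_{ij}v_{ij}v_{ij}^*,\qquad X(A_i)=\sum_jx_{ij}v_{ij}v_{ij}^*.
\]
The polynomial $p_0(z)=\det(\sum_{i,j}z_{ij}v_{ij}v_{ij}^*)$ is stable. By the
Cauchy--Binet formula, it is multiaffine with nonnegative coefficients. Hence
$\log p_0$ is a convex function of the variables $\log z_{ij}$. At $z=x$ the
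matrix inside the determinant is $I$, so this function has value $0$ and
gradient $(x_{ij})$. Therefore
\begin{equation}\label{eq:p0}
 p_0(z)\ge\prod_{i,j}(z_{ij}/x_{ij})^{x_{ij}}\qquad\text{for positive }z.
\end{equation}

For $i=1,\dots,n$, obtain $p_i$ from $p_{i-1}$ by applying
$\sum_jt_{ij}\,\partial/\partial z_{ij}$ and then setting
$z_{i1}=\cdots=z_{in}=0$. Every $p_i$ is multiaffine and stable, with
nonnegative coefficients. Explicitly,
\[
 p_i=\frac{D(A_1,\dots,A_i,S_i,\dots,S_i)}{(n-i)!},\qquad
 S_i=\sum_{\ell>i}\sum_jz_{\ell j}v_{\ell j}v_{\ell j}^*.
\]
Fix positive values of the $z_{\ell j}$ with $\ell>i$, and regard $p_{i-1}$ as
a polynomial $q$ in $z_{i1},\dots,z_{in}$. If $i<n$, then $S_i$ is positive
definite. Thus $q(0)$ and all $\partial_jq(0)$ are positive, and
Lemma~\ref{lem:onestep}(i) applies. If $i=n$, then $q$ is a linear form with
positive coefficients, and Lemma~\ref{lem:onestep}(ii) applies. Starting from
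\eqref{eq:p0} and using the lemma for $i=1,\dots,n$ in turn, we obtain
\[
 D(A_1,\dots,A_n)=p_n
 \ge\prod_{i,j}(t_{ij}/x_{ij})^{x_{ij}}\prod_{i<n}F(A_i).
\]
This is the asserted inequality.
\end{proof}

\subsection{Estimates for one matrix}

We bound $\beta(A)$ from below by replacing the eigenvalues of $A$ with
explicit test vectors.

\begin{lemma}\label{lem:test}
Let $A$ be normalized and positive definite. If $s\in(0,1)^n$ satisfies
$\prod_j(1-s_j)\ge c$, then $\prod_jt_j^{x_j}\ge\prod_js_j^{x_j}$.
\end{lemma}

\begin{proof}
The function $\Phi(\tau)=-\sum_j\log(1-e^{\tau_j})$ is convex on the negative
orthant. At $\tau=\log t$ it has value $L$ and gradient $(w_j)$. Hence
\[
 0\ge\Phi(\log s)-\Phi(\log t)\ge\sum_jw_j\log(s_j/t_j).
\]
Divide by $Z$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $r\ge2$, let $x\in(0,1)^r$ be a probability vector, and put
$y_j=x_j/\prod_{\ell\ne j}(1-x_\ell)$. Then $0<y_j\le1$ and
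\[
 G(x):=\prod_{j=1}^r(1-\theta y_j)\ge c.
\]
\end{lemma}

\begin{proof}
The first assertion follows from
$\prod_{\ell\ne j}(1-x_\ell)\ge1-\sum_{\ell\ne j}x_\ell=x_j$. For the second,
we use induction on $r$. If $r=2$, then $y_1=y_2=1$ and $G(x)=c$. Let $r\ge3$.

\smallskip
\noindent\emph{Step 1: the uniform vector.}
Here every $y_j$ equals $y=\frac1r(\frac r{r-1})^{r-1}$. Since $\theta<0.586$
and $c<0.172$, the cases $r=3$ and $r=4$ follow from
\[
 (1-\tfrac34\theta)^3>0.176,\qquad(1-\tfrac{16}{27}\theta)^4>0.181.
\]
For $r\ge5$, the inequality $(r-1)\log\frac r{r-1}\le1-\frac1{2r}$ gives
$\theta y\le\theta e/(r+0.5)\le1.6/(r+0.5)$. Using
$-\log(1-s)\le s/\sqrt{1-s}$, we obtain
\[
 -\log G\le\frac{1.6\,r}{\sqrt{(r+0.5)(r-1.1)}}\le1.76<L.
\]
The middle inequality is equivalent to $0.21r^2-0.726r-0.6655\ge0$, which holds
for $r\ge5$.

\smallskip
\noindent\emph{Step 2: varying two coordinates.}
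Fix $x_3,\dots,x_r$, and put $\sigma=x_1+x_2<1$ and
$\Pi=\prod_{j\ge3}(1-x_j)$. We use the parameter
\[
 q=\frac1{(1-x_1)(1-x_2)}=\frac1{1-\sigma+x_1x_2}.
\]
Since $x_1x_2q=1-(1-\sigma)q$, the quantities
\[
 y_1+y_2=\frac{(\sigma-\sigma^2+2x_1x_2)q}{\Pi},\qquad
 y_1y_2=\frac{x_1x_2q}{\Pi^2},\qquad
 y_j=\frac{x_j(1-x_j)q}{\Pi}\quad(j\ge3)
\]
are affine functions of $q$. So is $(1-\theta y_1)(1-\theta y_2)$. Thus $G$ is
a product of positive affine functions of $q$, and $\log G$ is concave in $q$.
Its minimum occurs at an endpoint, where either $x_1x_2=0$ or $x_1=x_2$.

At the first endpoint $G\ge c$, by the induction hypothesis. Consequently, if
$G(x)<c$, then replacing any two coordinates by their average does not increase
$G$. Repeatedly averaging the largest and the smallest coordinate produces a
sequence converging to the uniform vector. This contradicts Step~1.
\end{proof}

\begin{lemma}\label{lem:psi}
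For $0<\xi<1$, put
\[
 \psi(\xi)=4\log\frac{1-c^\xi}{\theta\xi}+3\,\frac{1-\xi}{\xi}\log(1-\xi).
\]
Then $\sum_jx_j\psi(x_j)\ge\log2$ for every probability vector $x\in(0,1)^n$.
\end{lemma}

\begin{proof}
Let $E(z)=z/(e^z-1)$, so that the derivative of $\log(1-c^\xi)$ is
$E(L\xi)/\xi$. We use the partial fraction expansion
\[
 E(z)=1-\frac z2+\sum_{\ell\ge1}\frac{2u_\ell}{1+u_\ell},
 \qquad u_\ell=\frac{z^2}{4\pi^2\ell^2},
\]
in which $\sum u_\ell=z^2/24$ and $\sum u_\ell^2=z^4/1440$. The derivative of
$2zu_\ell/(1+u_\ell)$ is $2u_\ell(u_\ell+3)/(1+u_\ell)^2\ge6u_\ell-10u_\ell^2$.
Hence, for $z>0$,
\begin{equation}\label{eq:E}
 E(z)\le1-\frac z2+\frac{z^2}{12},\qquad
 \bigl(zE(z)\bigr)'\ge1-z+\frac{z^2}4-\frac{z^4}{144}.
\end{equation}

For $0<\xi\le1/2$, the first inequality in \eqref{eq:E} gives
\[
 \psi'(\xi)=4\,\frac{E(L\xi)-1}{\xi}
 +3\sum_{\ell\ge1}\frac{\xi^{\ell-1}}{\ell+1}
 \le-2L+\frac{L^2}6+3(4\log2-2)<0.
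\]
Moreover, $\psi(1/2)=\log2$, because $1-\sqrt c=\theta$. This proves the lemma
when every $x_j$ is at most $1/2$.

Otherwise, some coordinate $\xi$ exceeds $1/2$, and the others are at most
$1-\xi$. By the monotonicity just proved,
\[
 \sum_jx_j\psi(x_j)\ge\xi\psi(\xi)+(1-\xi)\psi(1-\xi)
 =\eta(\xi)+\eta(1-\xi)-4\log\theta,
\]
where $\eta(\xi)=4\xi\log(1-c^\xi)-\xi\log\xi$. With $z=L\xi$, the second
inequality in \eqref{eq:E} gives
\[
 \eta''(\xi)=\frac{4\,(zE(z))'-1}{\xi}
 \ge\frac3\xi-4L+L^2\xi-\frac{L^4\xi^3}{36}.
\]
Therefore
\[
 \eta''(\xi)+\eta''(1-\xi)\ge12-8L+L^2-\frac{L^4}{36}>0.
\]
The function $\eta(\xi)+\eta(1-\xi)-4\log\theta$ is thus convex and symmetric
about $1/2$. Its minimum is its value at $1/2$, which is $\log2$.
\end{proof}

\begin{proposition}\label{prop:beta}
Every normalized positive definite matrix $A$ satisfies
\[
 \beta(A)\ge1\qquad\text{and}\qquad\beta(A)^4\ge2F(A).
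\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:simplex}, we may take $s_j=\theta y_j$ in
Lemma~\ref{lem:test}. Since
\[
 \prod_j(\theta y_j)^{x_j}=\frac{\theta}{F(A)}\prod_jx_j^{x_j},
\]
this gives $\beta(A)\ge1$. We may also take $s_j=1-c^{x_j}$, for which
$\prod_j(1-s_j)=c$. Together with Lemma~\ref{lem:psi}, this gives
\[
 4\log\beta(A)-\log F(A)\ge\sum_jx_j\psi(x_j)\ge\log2.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The mixed discriminant is continuous and the $\nu$-capacity is monotone.
Replacing $A_i$ by $A_i+\varepsilon I$ and letting $\varepsilon\to0^+$, we may
assume that every $A_i$ is positive definite.

The gauge dominates the operator norm, so $\prod_i\nu(YA_iY^*)$ tends to
infinity with $\|Y\|$. Hence the infimum defining the $\nu$-capacity is
attained. Both sides of the asserted inequality are invariant under
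$\mathrm{SL}_n(\mathbb C)$ and homogeneous of degree one in each matrix. We may
therefore assume that the infimum is attained at $Y=I$ and that every $A_i$ is
normalized. Then $\capa(A_1,\dots,A_n)=1$.

The function $|\det Y|^{-2}\prod_i\nu(YA_iY^*)$ is unchanged when $Y$ is
multiplied by a nonzero scalar. It is thus minimized over
$\mathrm{GL}_n(\mathbb C)$ at $Y=I$, and Lemma~\ref{lem:derivative} gives
$\sum_iX(A_i)=I$.

Relabel the matrices so that $F(A_n)$ is the smallest of the numbers $F(A_i)$.
Since $n\ge4$, we can apply the second inequality of
Proposition~\ref{prop:beta} to four of the matrices and the first inequality to
the rest. This yields $\prod_i\beta(A_i)\ge2F(A_n)$.
Proposition~\ref{prop:bethe} now gives $D(A_1,\dots,A_n)\ge2\theta^n$.
\end{proof}

\section{The optimal constant}

We can now combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{The inequality.}
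Let $\mathbf A=(A_1,\dots,A_k)$ be positive semidefinite, and assume
\eqref{eq:convex}. A matrix $A_i$ with $\alpha_i=0$ occurs in none of the terms
of \eqref{eq:GAF}, so we may discard it. For $Y\in\mathrm{SL}_n(\mathbb C)$,
Theorem~\ref{thm:B} and \eqref{eq:congruence} give
\[
 D_{\alpha^j}(\mathbf A)\le(\sqrt2\,\theta)^n
 \prod_{i=1}^k\nu(YA_iY^*)^{\alpha^j_i},
\]
with the convention $0^0=1$. Raise this inequality to the power $\gamma_j$ and
multiply over $j$. We obtain
\[
 \prod_{j=1}^rD_{\alpha^j}(\mathbf A)^{\gamma_j}
 \le(\sqrt2\,\theta)^n\prod_{i=1}^k\nu(YA_iY^*)^{\alpha_i}.
\]
The infimum of the last product over $Y$ is the $\nu$-capacity of the tuple in
which $A_i$ appears $\alpha_i$ times. By Theorem~\ref{thm:C}, it is at most
$D_\alpha(\mathbf A)/(2\theta^n)$. This proves \eqref{eq:GAF} with
$K=2^{n/2-1}$.

\smallskip
\noindent\emph{Sharpness.}
We use the example from \cite{Gur06}. Let $n=2m$, let $e_1,\dots,e_n$ be the
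standard basis with indices read modulo $n$, and put
\[
 A_i=e_ie_i^*+e_{i+1}e_{i+1}^*\qquad(1\le i\le n).
\]
The vector $\alpha=(1,\dots,1)$ is the midpoint of $\alpha^1=(2,0,\dots,2,0)$
and $\alpha^2=(0,2,\dots,0,2)$. The number $D_\alpha(\mathbf A)$ counts the
perfect matchings of a cycle of length $2n$, so it equals $2$. Each of
$D_{\alpha^1}(\mathbf A)$ and $D_{\alpha^2}(\mathbf A)$ counts the perfect
matchings of $m$ disjoint cycles of length four, so it equals $2^m$. Thus
\eqref{eq:GAF} forces $K\ge2^{m-1}$.

In dimension $n=2m+1$, use the same $2m$ matrices on the first $2m$
coordinates. Adjoin $e_ne_n^*$ with multiplicity one in each of
$\alpha,\alpha^1,\alpha^2$. The three mixed discriminants do not change, so
$K\ge2^{m-1}=2^{(n-3)/2}$.
\end{proof}

\section{Concluding remarks}

The extremal matrices are real and diagonal. Theorem~\ref{thm:A} therefore
remains true, with the same constants, if $\AF(n)$ is defined using only real
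symmetric matrices or only permanents. The same example shows that the constant
in Theorem~\ref{thm:C} is optimal for even $n$. For odd $n$, our results
determine the optimal constant in \eqref{eq:GAF} only within a factor
of~$\sqrt2$.

Mixed discriminants are the normalized coefficients of the stable polynomial
$\det(\sum_iz_iA_i)$. Both of our bounds use eigenvectors, so the proof does
not apply to general stable polynomials or to mixed volumes. We expect the
conclusion to persist in the first of these settings.

\begin{conjecture}
Let $n\ge4$, and let $\sum_{\alpha\in\Delta(n,k)}V_\alpha z^\alpha/\alpha!$ be
a stable polynomial with nonnegative coefficients. Then \eqref{eq:convex}
implies
\[
 \prod_{j=1}^rV_{\alpha^j}^{\gamma_j}\le2^{n/2-1}\,V_\alpha.
\]
\end{conjecture}

\end{document}
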